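\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\s}{\sigma}
\newcommand{\Teim}{Teichm{\"u}ller }

\begin{document}

\title[An elementary proof of asymptotic faithfulness]{An elementary proof of the
asymptotic faithfulness of the quantum $SU(n)$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Andersen's theorem that the quantum $SU(n)$
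representations, taken over all levels $k$, detect every mapping class of a
closed surface, apart from the hyperelliptic involution when the genus and the
rank are two and the degree is even. The squared pointwise norm of a parallel
section of the Verlinde bundle satisfies a scalar equation whose second order
term is of size $1/k$. Hence parallel transport does not move a concentrated
section, and the theorem follows by looking at the powers of a single section.
No Toeplitz operators, kernel asymptotics or skein theory are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the representations of the mapping class group which come
from geometric quantization of moduli spaces of flat connections. We recall
them briefly here and more precisely in sections \ref{sec2} and \ref{sec3}.

Denote by $\Gamma$ the mapping class group and by $\T$ the \Teim space of a
closed oriented surface $\Sigma$ of genus $g\geq 2$. Choose $p\in\Sigma$,
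$n\geq 2$ and $d\in\bZ/n\bZ$, and put $\zeta=e^{2\pi i d/n}$. The flat
$SU(n)$-connections on $\Sigma-p$ with holonomy $\zeta$ about $p$ have a moduli
space $M$. Each $\s\in\T$ turns $M$ into a projective variety $M_\s$ with an
ample line bundle $\cL_\s$, and the spaces $H^0(M_\s,\cL_\s^k)$ form the
\emph{Verlinde bundle} $\V_k$ over $\T$. The flat connection in $\bP(\V_k)$ of
Axelrod, Della Pietra and Witten \cite{ADW} and Hitchin \cite{H} gives the
\emph{quantum representation} $\rho_k=\rho_k^{n,d}$. The following theorem was
conjectured by Turaev and proved in \cite{A1}.

\begin{theorem}[Andersen]\label{Main}
Suppose that $n$ and $d$ are coprime, or that $(g,n,d)=(2,2,0)$. Then
\[
\bigcap_{k=1}^\infty\ker\rho_k=
\begin{cases}
\{1,H\} & \text{if } (g,n,d)=(2,2,0),\\
\{1\} & \text{otherwise,}
\end{cases}
\]
where $H$ denotes the hyperelliptic involution.
\end{theorem}

Our proof rests on one observation. If $s_t$ is a parallel section of $\V_k$
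along a path in $\T$, then the \emph{function} $h=|s_t|^2$ satisfies an
equation of the form
\[
\dot h=O(k^{-1})\,D_th+O(1)\,h,
\]
where $D_t$ is a second order operator on functions which does not depend on
$k$. Integration against a test function shows that, if $s_0$ is concentrated
at a point $x\in M$, then so is $s_1$. Now take for $s_0$ a high power of a
section whose norm is largest at $x$. A mapping class $\phi$ moves the point of
concentration to $\phi(x)$. If $\phi$ acts trivially at all levels, we
conclude that $\phi(x)=x$.

The reduction to the action on $M$ is Andersen's strategy. He carries it out by
showing that Toeplitz operators are asymptotically parallel. This takes the
norm asymptotics and the product expansion of these operators, and a
correction of their symbols to an order depending on $\dim M$. The integration
by parts that we use also occurs in his paper, where it gives the asymptotic
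invariance of the total norm \cite[Proposition 2]{A1}. We apply it pointwise,
as one does when transporting semiclassical measures, and it then replaces the
rest of the analysis. Finer descriptions of parallel transport have been
obtained by microlocal methods, by Andersen \cite{A2} for coherent states and by
Charles \cite{C} in terms of Fourier integral operators. There are also skein
theoretic proofs of asymptotic faithfulness, for $n=2$ by Freedman, Walker and
Wang \cite{FWW} and by March\'e and Narimannejad \cite{MN}, and for $n=3$ by
Bloomquist and Wang \cite{BW}. To apply these to $\rho_k$ one needs the
comparison theorems of Laszlo \cite{L} and of Andersen and Ueno \cite{AU}.

We prove two further points in full, although \cite{A1} passes over them
quickly. The first is the determination of the mapping classes which act
trivially on $M$. For this we use Goldman's twist flows \cite{Gol} and read off
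the top Fourier coefficient of a trace function, as Charles and March\'e do for
$SU(2)$ in \cite{CM}. (For $(n,d)=(2,1)$, Daemi and Scaduto \cite{DS} prove a
much stronger statement by Floer theory.) The second is the case
$(g,n,d)=(2,2,0)$. Here $M_\s$ is smooth, but its K\"ahler metric is singular
along the reducible connections, so an integration by parts has to be justified.

Sections \ref{sec2} and \ref{sec3} recall what we need from the construction of
$\rho_k$. Section \ref{sec4} provides sections with a single maximum, and
section \ref{sec5} contains the estimate for parallel transport. Section
\ref{sec6} is needed only for $(g,n,d)=(2,2,0)$. Theorem \ref{Main} is proved
in section \ref{sec7}.

\section{The moduli space and the Verlinde bundle}\label{sec2}

The facts in this section are standard; see \cite{NS,AB,RSW,ADW,H}. The points
of $M$ are the conjugacy classes of homomorphisms
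$\alpha:\pi_1(\Sigma-p)\to SU(n)$ which send the loop about $p$ to $\zeta$. The
space $M$ is compact. The irreducible classes form a dense open subset
$M^\circ$, which is a connected real analytic manifold of dimension $2m$ with a
symplectic form $\omega$. The tangent space at a flat connection $A$ is the
cohomology $H^1(\Sigma,d_A)$ of the adjoint bundle. The $L_2$-norm of harmonic
representatives for $\s\in\T$ is a K\"ahler metric, with K\"ahler form $\omega$
and complex structure $I_\s$. There is a Hermitian line bundle $\cL$ with a
connection $\nabla$, both independent of $\s$, whose curvature is a constant
multiple of $\omega$. The operator $\nabla^{0,1}$ defines the ample line bundle
$\cL_\s$ on $M_\s$.

In the \emph{coprime case} we have $M^\circ=M$. In the \emph{exceptional case}
$(g,n,d)=(2,2,0)$ we have $(M_\s,\cL_\s)\cong(\bC\bP^3,{\mathcal O}(1))$, and
$M-M^\circ$ is the zero set of a quartic $q_\s$ \cite{NR}. The K\"ahler
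structure then lives on $M^\circ$, whose volume is finite \cite{W}. The Hermitian
bundle $\cL$ is continuous on all of $M$, and smooth sections of $\V_k$ are
continuous on $\T\times M$.

The mapping class group $\hat\Gamma$ of $(\Sigma,p)$ acts on $M$, analytically
on $M^\circ$. Each of its elements lifts to a unitary automorphism of
$(\cL,\nabla)$, unique up to a constant, so $\hat\Gamma$ acts on $\bP(\V_k)$.
These actions factor through $\Gamma$ if $d=0$, but not in general
\cite[\S 2.2]{C}. We therefore count $\phi\in\Gamma$ as an element of
$\bigcap_k\ker\rho_k$ as soon as \emph{some} lift of $\phi$ to $\hat\Gamma$ acts
trivially at all levels. With this reading, Theorem \ref{Main} covers every
choice of lifts.

\section{The projectively flat connection}\label{sec3}

For $\s\in\T$ and $[A]\in M^\circ$, let $\Delta_A=d_A^*d_A$ be the Laplacian on
sections of the adjoint bundle, taken with the hyperbolic metric of $\s$. Using
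the zeta-regularized determinant, put
\[
F_\s([A])=\log\det\Delta_A,\qquad \nu_\s=e^{F_\s}\omega^m .
\]
Up to normalization, $F_\s$ is the Ricci potential \cite{ZT}. The family of
volume forms $\nu_\s$ is $\hat\Gamma$-equivariant.

Let $\s_t$, $t\in[0,1]$, be a smooth path in $\T$, and write a dot for
$\partial/\partial t$. Contracting $\dot I$ with $\omega^{-1}$ and taking the part
of type $(2,0)$ gives a symmetric tensor $G=G_t$, which we normalize by a fixed
constant factor. In holomorphic coordinates for $I_{\s_t}$, in which
$\nu=\nu_{\s_t}$ has density $J$, define for a section $s$ of $\cL^k$
\[
\Div_\nu(G\nabla s)=\sum_{a,b}J^{-1}\nabla_a\bigl(J\,G^{ab}\,\nabla_bs\bigr).
\]
Only derivatives of type $(1,0)$ occur here.

\begin{theorem}[Axelrod, Della Pietra and Witten; Hitchin]\label{Conn}
The bundle $\V_k$ has a connection which induces a flat
$\hat\Gamma$-invariant connection in $\bP(\V_k)$, and whose parallel sections
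along $\s_t$ satisfy
\begin{equation}\label{par}
\dot s=\frac1{k+\kappa}\bigl(\Div_\nu(G\nabla s)+k\,c\,s\bigr)
\qquad\text{on } M^\circ .
\end{equation}
Here $\kappa>0$ is a constant, $c=c_t$ is a smooth function whose real part is
a constant multiple of $\dot F$, and $\kappa$, $G$, $c$ are independent of $k$.
\end{theorem}

This is the connection defining $\rho_k$; compare \cite[\S 3]{A1}. As there, the
reference for the exceptional case is \cite{ADW}, and an algebraic construction
in that case is given in \cite{vGdJ}. The values of the constants will not
matter. In the coprime case we only use that $F$, $G$ and $c$ are smooth and
independent of $k$.

Let $P_{\s_0,\s_1}$ denote parallel transport in $\bP(\V_k)$. For
$\phi\in\hat\Gamma$, the condition $\rho_k(\phi)=1$ means that
\begin{equation}\label{trivial}
P_{\s,\phi(\s)}[s]=\phi[s]\qquad\text{for all } [s]\in\bP(\V_{k,\s}).
\end{equation}

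\section{Sections with a single maximum}\label{sec4}

\begin{proposition}\label{peak}
Fix $\s\in\T$. There are an integer $k_0\geq1$ and a non-empty open set
$U\subset M^\circ$ such that every $x\in U$ is the only maximum point of $|w|$
for some $w\in H^0(M_\s,\cL_\s^{k_0})$.
\end{proposition}

\begin{proof}
Choose sections $w_0,\dots,w_r$ of some $\cL_\s^{k_0}$ which vanish on
$M-M^\circ$ and embed $M^\circ$ in $\bC\bP^r$. In the coprime case take a very
ample power. In the exceptional case multiply the four linear coordinates by
$q_\s$.

The function $B=\sum_i|w_i|^2$ has a maximum point $x_0\in M^\circ$. After a
unitary change of the $w_i$ we may assume that $w_i(x_0)=0$ for $i\geq1$. Since
we have an embedding, $w_1,\dots,w_r$ have no other common zero in $M^\circ$, and
their derivatives span the $(1,0)$-cotangent space at $x_0$. Hence
\[
|w_0|^2=B-\sum_{i\geq1}|w_i|^2
\]
has $x_0$ as its only maximum point, with negative definite Hessian. So there is
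a coordinate ball about $x_0$ such that, for all small $\epsilon\in\bC^r$ and
$w=w_0+\sum_{i\geq1}\epsilon_iw_i$, the function $|w|^2$ is strictly concave on
the ball and attains its maximum only there. A critical point of $|w|^2$ in the
ball is then its only maximum point.

We have $\nabla w_0(x_0)=0$, because $x_0$ is a critical point of $|w_0|^2$. By
the spanning property, for each $x$ close to $x_0$ the linear equation
$\nabla w(x)=0$ has a small solution $\epsilon$. For this $w$, the point $x$ is
a critical point of $|w|^2$.
\end{proof}

\section{Norms of sections and the projectively flat connection}\label{sec5}

To a point $[s]\in\bP(\V_{k,\s})$ we attach the probability measure
\[
\mu_{[s]}=\frac{|s|^2\,\nu_\s}{\int|s|^2\,\nu_\s}
\]
on $M^\circ$. By equivariance, $\mu_{\phi[s]}=\phi_*\mu_{[s]}$ for
$\phi\in\hat\Gamma$.

\begin{theorem}\label{Local}
Let $\s_0,\s_1\in\T$, and let $f\geq0$ be a smooth function with compact
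support in $M^\circ$. There is a constant $C$ such that, for all $k$ and all
$[s]\in\bP(\V_{k,\s_0})$,
\[
\int f\,d\mu_{P_{\s_0,\s_1}[s]}\leq C\Bigl(\int f\,d\mu_{[s]}+\frac1k\Bigr).
\]
\end{theorem}

Join $\s_0$ to $\s_1$ by a path $\s_t$, extend $s$ to a parallel section $s_t$,
and put $h=|s_t|^2$. Consider the real operator on functions
\[
D_tf=\Div_\nu\bigl((G+\bar G)\,df\bigr).
\]
It is independent of $k$, it annihilates constants, and it is formally
self-adjoint with respect to $\nu$.

\begin{lemma}\label{heat}
On $M^\circ$ we have
$\displaystyle \dot h=\frac1{k+\kappa}\bigl(D_th+2k\,(\re c)\,h\bigr)$.
\end{lemma}

\begin{proof}
Since $\nabla^{0,1}s_t=0$, every local section $\xi$ of $\cL^k$ satisfies
$(\nabla_a\xi,s_t)=\partial_a(\xi,s_t)$. Using this twice gives
\[
\bigl(\Div_\nu(G\nabla s_t),s_t\bigr)
=\sum_{a,b}J^{-1}\partial_a\bigl(J\,G^{ab}\,\partial_bh\bigr)=\Div_\nu(G\,dh).
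\]
Now insert (\ref{par}) in $\dot h=2\re(\dot s_t,s_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
Put $N_f(t)=\int fh\,\nu$ and $\beta=\dot F+\frac{2k}{k+\kappa}\re c$. By Lemma
\ref{heat} and integration by parts,
\begin{equation}\label{mass}
\dot N_f=\frac1{k+\kappa}\int (D_tf)\,h\,\nu+\int f\beta h\,\nu .
\end{equation}
In the coprime case $M^\circ$ is compact. Hence $|\beta|\leq C_0$ with $C_0$
independent of $k$ and $t$, and (\ref{mass}) also holds for the function $1$. In
the exceptional case these two facts, and the finiteness of $N_1$, are
Proposition \ref{sing} below. With $C_1=\sup|D_tf|$ we get
\[
\dot N_f\leq C_0N_f+\frac{C_1}k\,N_1,\qquad |\dot N_1|\leq C_0N_1 .
\]
So $R=N_f/N_1=\int f\,d\mu_{[s_t]}$ satisfies $\dot R\leq2C_0R+C_1/k$, and
therefore $R(1)\leq e^{2C_0}\bigl(R(0)+C_1/k\bigr)$.
\end{proof}

\section{The exceptional case in genus two}\label{sec6}

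Assume that $(g,n,d)=(2,2,0)$, and keep the notation of section \ref{sec5}.

\begin{proposition}\label{sing}
The measures $\nu_{\s_t}$ are finite, $\beta$ is bounded uniformly in $k$ and
$t$, and $\dot N_1=\int\beta h\,\nu$.
\end{proposition}

\begin{proof}
We first bound the coefficients. The hyperbolic metrics on $\Sigma$ at times $t$
and $t'$ agree up to a factor $e^{C|t-t'|}$. The K\"ahler metric is the quotient
$L_2$-norm on $H^1(\Sigma,d_A)$, and the eigenvalues $\lambda_i$ of $\Delta_A$ are
given by the min-max principle. So these too change by a factor of at most
$e^{C|t-t'|}$, with a new $C$ independent of $A$ and $i$. In particular $|G|$ is
bounded.

Splitting the Mellin transform which defines the determinant at time $1$, we have
\[
F=F^0-\sum_i\int_1^\infty e^{-u\lambda_i}\,\frac{du}u .
\]
The term $F^0$ involves only the heat trace for times $u\leq1$. It depends
smoothly on the metric and on $A$, whether or not $A$ is reducible
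\cite[Chapters 2 and 9]{BGV}. As $M$ is compact, $F^0$ and $\dot F^0$ are bounded.
The $i$-th term of the sum is positive, and its derivative with respect to
$\log\lambda_i$ is $-e^{-\lambda_i}$. So the sum is Lipschitz in $t$, with
constant $C\sup\tr e^{-\Delta_A}<\infty$. Thus $F$ is bounded above and $\dot F$
is bounded, which gives the first two claims.

The last claim is a standard cut-off argument. Let $\Delta$ be the divergence of
the gradient on $M^\circ$, and take integrals with respect to $\omega^3$ unless a
measure is shown. The function $\theta=-\log|q_{\s_0}|^2$ is proper and bounded
below on $M^\circ$, and $\Delta\theta$ is constant for the metric at $t=0$. Choose
a smooth non-increasing function $\eta$, equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$, and put $\chi_j=\eta(\theta/j)$. Since $(\eta')^2\leq-C\eta'$ and
the volume is finite,
\[
\int|d\chi_j|^2\leq-\frac Cj\int\langle d\chi_j,d\theta\rangle
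=\frac Cj\int\chi_j\,\Delta\theta=O(j^{-1}).
\]
By the comparison of metrics above, this bound holds uniformly in $t$.

Now fix $k$ and $s_t$. The function $h$ is bounded, and $\Delta h\geq-Ckh$ because
$s_t$ is holomorphic. Hence
\begin{align*}
\int\chi_j^2|dh|^2&=-\int\chi_j^2\,h\,\Delta h-2\int\chi_jh\,\langle d\chi_j,dh\rangle\\
&\leq Ck\int h^2+\frac12\int\chi_j^2|dh|^2+2\int h^2|d\chi_j|^2 ,
\end{align*}
and so $\int|dh|^2$ is bounded uniformly in $t$. Since $|G|$ and $e^F$ are bounded,
\[
\Bigl|\int(D_t\chi_j)\,h\,\nu\Bigr|
=\Bigl|\int(G+\bar G)(d\chi_j,dh)\,\nu\Bigr|
\leq C\,\|d\chi_j\|_2\,\|dh\|_2\longrightarrow0
\]
uniformly in $t$. Integrate (\ref{mass}) for $f=\chi_j$ with respect to $t$, and
let $j\to\infty$.
\end{proof}

\section{Asymptotic faithfulness}\label{sec7}

\begin{theorem}\label{Main1}
If $\phi\in\hat\Gamma$ satisfies $\rho_k(\phi)=1$ for all $k$, then $\phi$ is the
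identity on $M$.
\end{theorem}

\begin{proof}
Fix $\s\in\T$, and let $x\in U$ and $w$ be as in Proposition \ref{peak}. As $x$ is
the only maximum point of $|w|$, the measures $\mu_l=\mu_{[w^l]}$ converge weakly
to the point mass at $x$. Suppose that $\phi(x)\neq x$, and choose $f$ as in
Theorem \ref{Local} with $f(x)=0$ and $f(\phi(x))=1$. By (\ref{trivial}) at level
$lk_0$, parallel transport from $\s$ to $\phi(\s)$ sends $[w^l]$ to $\phi[w^l]$.
Theorem \ref{Local} therefore gives
\[
\int f\circ\phi\;d\mu_l\leq C\Bigl(\int f\,d\mu_l+\frac1{lk_0}\Bigr).
\]
Letting $l\to\infty$ gives $1\leq0$. So $\phi$ fixes $U$ pointwise. Being analytic,
it fixes the connected manifold $M^\circ$, and hence $M$.
\end{proof}

It remains to see which mapping classes act trivially on $M$. A point
$[\alpha]\in M$ induces a homomorphism $\pi_1(\Sigma)\to PU(n)$. Thus, for a closed
curve $\delta$, the function
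\[
\tau_\delta([\alpha])=\bigl(\tr\alpha(\delta)\bigr)^n
\]
depends only on the free homotopy class of $\delta$ in $\Sigma$. We show that these
functions detect intersections with separating curves.

\begin{lemma}\label{generic}
Let $S$ be a compact oriented surface of genus $g'\geq1$ with one boundary loop
$c$, and let $X\subset\pi_1(S)-\langle c\rangle$ be finite. Every $Z$ in some
dense open subset of $SU(n)$ equals $\alpha(c)$ for a homomorphism
$\alpha:\pi_1(S)\to SU(n)$ with the following property: in any eigenbasis of $Z$,
all entries of all the matrices $\alpha(x)$, $x\in X$, are non-zero.
\end{lemma}

\begin{proof}
Let $\Phi(Z,Y)$ be the determinant of the $n^2$ matrices $Z^aYZ^b$, $0\leq a,b<n$,
regarded as vectors in $\bC^{n^2}$. It is invariant under simultaneous conjugation,
and by the Vandermonde formula
\[
\Phi(Z,Y)=\pm\prod_{i<j}(z_i-z_j)^{2n}\prod_{i,j}Y_{ij}
\qquad\text{for } Z=\diag(z_1,\dots,z_n).
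\]

We claim that, for $x\in X$, the polynomial $\Phi(\alpha(c),\alpha(x))$ is not
identically zero on $\Hom(\pi_1(S),SL(n,\bC))=SL(n,\bC)^{2g'}$. Give $S$ a
hyperbolic metric with geodesic boundary. Lift its holonomy to $SL(2,\bR)$, with
$c$ diagonal, and let $\alpha$ be the $(n-1)$-st symmetric power. Then $\alpha(c)$
is diagonal with distinct eigenvalues. The element
$x=\left(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\right)$ moves the axis
$(0,\infty)$ of $c$ to another boundary line of the universal cover of $S$. So the
endpoints $a/a'$ and $b/b'$ of that line are finite, non-zero and of the same
sign. The columns of $\alpha(x)$ list the coefficients of the polynomials
$(a\xi+a')^i(b\xi+b')^{n-1-i}$. These have $n-1$ roots, all positive or all
negative, so none of their coefficients vanishes. This proves the claim.

As $SU(n)$ is connected and Zariski dense in $SL(n,\bC)$, these finitely many
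polynomials are all non-zero on a dense open set $V\subset SU(n)^{2g'}$. The
analytic map $\alpha\mapsto\alpha(c)$ is onto $SU(n)$, since every element of
$SU(n)$ is a commutator \cite{Got}. By Sard's theorem it is a submersion
somewhere, and hence on a dense open set, which we may assume contains $V$. The
image of $V$ is then open and dense.
\end{proof}

\begin{proposition}\label{twist}
Let $\gamma$ be an essential separating simple closed curve in $\Sigma$, and let
$\delta$, $\delta'$ be closed curves with $\tau_\delta=\tau_{\delta'}$. If $\delta$
is disjoint from $\gamma$, then $\delta'$ can be homotoped off $\gamma$.
\end{proposition}

\begin{proof}
Isotope $\gamma$ to pass through $p$. Let $S_1$, $S_2$ be its two sides, with
boundary loops $c_1$, $c_2$. Then $\pi_1(\Sigma-p)=\pi_1(S_1)*\pi_1(S_2)$, the loop
about $p$ is $c_1c_2$, and $\pi_1(\Sigma)$ is the amalgam over $c_1=c_2^{-1}$.
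Suppose that $\delta'$ cannot be homotoped off $\gamma$. Then it is conjugate in
$\pi_1(\Sigma)$ to a word $x_1y_1\cdots x_ry_r$ with $r\geq1$,
$x_i\in\pi_1(S_1)-\langle c_1\rangle$ and $y_i\in\pi_1(S_2)-\langle c_2\rangle$.

Apply Lemma \ref{generic} to the $x_i$ and to the $y_i$. Since two dense open sets
meet, we obtain $\alpha_1$ and $\alpha_2$ as in the lemma with $\alpha_1(c_1)=Z$ and
$\alpha_2(c_2)=\zeta Z^{-1}$ for some $Z$. After conjugation, $Z$ is diagonal. For
$|z|=1$ put $E_z=\diag(z,1,\dots,1,z^{-1})$. The pairs
$(\alpha_1,E_z\alpha_2E_z^{-1})$ form a family of points of $M$, along which
$\tau_\delta$ is constant. On the other hand,
\[
\tr\prod_{i=1}^r\alpha_1(x_i)\,E_z\,\alpha_2(y_i)\,E_z^{-1}
=z^{2r}\prod_{i=1}^r\alpha_1(x_i)_{n1}\,\alpha_2(y_i)_{1n}
+\text{lower powers of } z .
\]
The leading coefficient is non-zero, so $\tau_{\delta'}$ is not constant along the
family. This is a contradiction.
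\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that a lift of $\phi\in\Gamma$ acts trivially at all levels. By Theorem
\ref{Main1} it is the identity on $M$, so $\tau_{\phi(\delta)}=\tau_\delta$ for
every $\delta$. Let $\delta$ be simple and non-separating, and consider the
essential separating curves of $\Sigma$ which are disjoint from $\delta$. They form
a non-empty family of non-peripheral curves in $\Sigma-\delta$, invariant under
all mapping classes of that surface, so they fill it. By Proposition \ref{twist},
$\phi(\delta)$ can be homotoped off each of them. Hence $\phi(\delta)$ is isotopic
to $\delta$. Thus $\phi$ commutes with all non-separating Dehn twists, and is
central. The center of $\Gamma$ is trivial for $g\geq3$ and equals $\{1,H\}$ for
$g=2$ \cite[\S 3.4]{FM}. It remains to examine $H$.

Let $g=2$, with $n$ and $d$ coprime, and take standard generators
$a_1,b_1,a_2,b_2$. On the quotient $\bZ^2*\bZ^2$ of $\pi_1(\Sigma)$ by $[a_1,b_1]$,
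the involution $H$ acts, up to conjugation, by inverting all four generators.
Choose $X,Y\in SU(n)$ with $[X,Y]=\zeta$. As $\zeta$ is a primitive $n$-th root of
unity, this pair is irreducible, so its centralizer in $PU(n)$ is finite. For
every $Z\in SU(n)$, the quadruple $(X,Y,Z,1)$ defines a point of $M$. If a lift of
$H$ fixes this point, some $T\in PU(n)$ conjugates the images of $X$, $Y$ and $Z$
in $PU(n)$ to their inverses. The conditions on $X$ and $Y$ leave finitely many
$T$. Each of these inverts only a proper analytic subset of $PU(n)$, because
$PU(n)$ is not abelian. So some $Z$ gives a point which is not fixed, and
$H\notin\bigcap_k\ker\rho_k$ by Theorem \ref{Main1}.

Finally let $(g,n,d)=(2,2,0)$. Being central, $H$ preserves every simple closed
curve up to isotopy and orientation, and hence preserves its $SU(2)$ trace
function. Resolving self-intersections by $\tr(xy)+\tr(xy^{-1})=\tr x\,\tr y$, we
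see that $H$ preserves all trace functions. So it is the identity on $M$. It also
fixes every $\s\in\T$. Therefore it acts on $\cL_\s^k$ by a constant, and
$\rho_k(H)=1$ for all $k$.
\end{proof}

\end{document}
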